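\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\fBr}{\widehat{\Br}}

\title[Twisted K3 surfaces lift to characteristic 0]{A short proof that twisted K3 surfaces lift to characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bragg proved that a K3 surface $X$ in characteristic $p$ can be lifted to characteristic 0 together with any ample line bundle and any class in $\HH^2(X,\mu_n)$. We give a short proof, valid for all $p$ and $n$. Deforming the class amounts to dividing one point of the formal Brauer group by $n$, and a dimension count in a power series ring shows that this is possible in characteristic 0. Algebraization follows from Hensel's lemma and proper base change.
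\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a K3 surface. A choice of class $\alpha_{\Br}\in\Br(X)$ makes $X$ into a \textit{twisted K3 surface}, and every such class comes from the flat cohomology group $\HH^2(X,\mu_n)$ for some $n$. We give a new proof of the following theorem of Bragg \cite[Theorem 1.1]{Bragg}.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n$ be a positive integer. Suppose given a K3 surface $X$ over $k$, a class $\alpha\in\HH^2(X,\mu_n)$, and an ample line bundle $L$ on $X$. Then there are
\begin{enumerate}
\item a complete DVR $R$ of characteristic 0, finite over $W(k)$, with residue field $k$,
\item a K3 surface $\widetilde X$ over $R$ with special fiber $X$,
\item a class $\widetilde\alpha\in\HH^2(\widetilde X,\mu_n)$ restricting to $\alpha$, and
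\item a line bundle $\widetilde L$ on $\widetilde X$ restricting to $L$.
\end{enumerate}
\end{theorem}

If $\alpha$ maps to $\alpha_{\Br}$, then $\widetilde X$ together with the Brauer class of $\widetilde\alpha$ is a lift of $(X,\alpha_{\Br})$.

The case $n=1$ is Deligne's lifting theorem \cite{Deligne}, which was refined by Ogus \cite{Ogus}. It quickly implies the theorem for $n$ prime to $p$. When $p$ divides $n$, the only earlier proof that we know is the one in \cite{Bragg}, which has three parts. A deformation theory of gerbes shows that the deformation space of $(X,\alpha,L)$ is defined by two equations in 21 variables. The deformation theory of Azumaya algebras and the period--index theorem of de Jong and Lieblich show that formal classes algebraize and that $R^2f_*\mu_n$ is representable for a family $f$ of K3 surfaces. Finally, the resulting moduli stack and a dimension bound for the supersingular locus allow one to check flatness at points of finite height. More general representability theorems have since been proved by Bragg--Olsson \cite{BO} in characteristic $p$, using derived algebraic geometry, and by Madapusi--Mondal \cite{MM} over $p$-adic formal bases, using $F$-gauges.

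Our proof keeps Bragg's count of two equations in 21 variables, but replaces all three parts. Let $\Lambda=W(k)[[t_1,\dots,t_{20}]]$ be the universal deformation ring of $X$, and let $[n](s)\in\Lambda[[s]]$ be multiplication by $n$ in the formal Brauer group of the universal deformation. A long exact sequence shows that the equations can be taken to be
\begin{equation}\label{eq:two}
f(t)=0\qquad\text{and}\qquad [n](s)=a(t),
\end{equation}
where $f$ is the obstruction to deforming $L$ and $a$ represents the obstruction to deforming $\alpha$. The class $\alpha$ enters only through the constant term of the second equation. Hence a common factor of the two equations modulo $p$ would divide every coefficient of $[p](s)$. This is excluded by a fact about untwisted K3 surfaces, namely that the generic deformation of $(X,L)$ is not supersingular when $L$ is not a $p$th power. So \eqref{eq:two} has a solution in a DVR $R$ of characteristic 0. The argument is the same for every $X$, supersingular or not, and there is no need to pass to another point of a moduli space.

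It remains to algebraize. If $\pi$ is a uniformizer of $R$, then a unit congruent to $1$ modulo $n^2\pi$ has a canonical $n$th root, \'etale locally along the special fiber. Together with proper base change, this implies that a class which lifts modulo $n^2\pi$ lifts over $R$. No gerbes, Azumaya algebras, or representability theorems for flat cohomology are needed.

Several ingredients have appeared before. The formal Brauer group and its relation to flat cohomology are due to Artin--Mazur \cite{AM}. The exact sequence of complexes in \S\ref{sec:formal} is used by Taelman \cite[\S1]{Taelman} and Bragg \cite[\S3]{Bragg}. Lodh \cite[\S3]{Lodh} uses the divisibility of a formal Brauer group of finite height to lift Brauer classes formally along a given lift of a surface. Extracting roots of units near $1$ is a classical device, and other comparisons of flat cohomology with that of infinitesimal thickenings may be found in \cite[\S2]{Taelman} and \cite[\S5]{CS}. The fact about untwisted surfaces mentioned above is due to Deligne and Ogus. We include a proof, so that the argument does not presuppose even the case $n=1$. We do not reprove the other results of \cite{Bragg}, on representability, smoothness, moduli spaces, and lifts with several line bundles.

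\medskip
\noindent\textbf{Summary:} The algebraization step is carried out in \S\ref{sec:algebraization}. We derive the equations \eqref{eq:two} in \S\ref{sec:formal}, compare $f$ with $[p](s)$ in \S\ref{sec:deRham}, and solve the equations in \S\ref{sec:lifts}.

\medskip
\noindent\textbf{Conventions:} We fix $k$, $n$, $X$, $\alpha$ and $L$ as in Theorem \ref{thm:main}, and put $W=W(k)$. Cohomology of $\mu_n$ is taken in the fppf topology, and all other cohomology in the \'etale topology. We identify the \'etale site of a scheme with that of any nilpotent thickening. As in \cite{Bragg}, for an abelian sheaf $A$ we write $A(n)$ for the complex $[A\xrightarrow{n}A]$ in degrees 0 and 1. The fppf and \'etale cohomology of a smooth commutative group scheme agree \cite[Th\'eor\`eme 11.7]{Brauer}, so the Kummer sequence gives isomorphisms
\begin{equation}\label{eq:Kummer}
\HH^q(Z,\mu_n)\cong\HH^q(Z,\bG_{m,Z}(n)),
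\end{equation}
functorial in the scheme $Z$.

\section{Algebraization of flat cohomology classes}\label{sec:algebraization}

We use the proper base change theorem in the following form \cite[XII, Corollaire 5.5]{SGA4}. If $Y$ is proper over a henselian local ring, $i:Y_0\to Y$ is the closed fiber, and $A$ is any torsion abelian \'etale sheaf on $Y$, then
\[
\HH^q(Y,A)\cong\HH^q(Y_0,i^{-1}A)
\]
for all $q$. The sheaf need not be constructible, and its torsion need not be prime to the residue characteristic. By the hypercohomology spectral sequence, the same holds for a bounded complex with torsion cohomology sheaves.

\begin{proposition}\label{prop:algebraization}
Let $R$ be a complete DVR of characteristic 0 with uniformizer $\pi$, and let $Y$ be a proper flat $R$-scheme. Put $Y_j=Y\otimes_RR/(n^j\pi)$. If a class in $\HH^q(Y_0,\mu_n)$ extends to $Y_2$, then it extends to $Y$.
\end{proposition}

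\begin{proof}
The cohomology sheaves of $\bG_{m,Y}(n)$ are killed by $n$. By \eqref{eq:Kummer} and proper base change,
\begin{equation}\label{eq:pbc}
\HH^q(Y,\mu_n)\cong\HH^q(Y_0,i^{-1}\bG_{m,Y}(n)).
\end{equation}
The binomial theorem gives
\begin{equation}\label{eq:binomial}
(1+n\pi x)^n=1+n^2\pi\,\psi(x),\qquad \psi(x)=x+\pi\sum_{j=2}^n\binom nj(n\pi)^{j-2}x^j.
\end{equation}
Thus the $n$th power map defines a complex $E=[\bG_{m,Y_1}\to\bG_{m,Y_2}]$, and restriction to $Y_0$ factors as
\begin{equation}\label{eq:factor}
i^{-1}\bG_{m,Y}(n)\to\bG_{m,Y_2}(n)\to E\to\bG_{m,Y_0}(n).
\end{equation}

We claim that $i^{-1}\bG_{m,Y}(n)\to E$ is a quasi-isomorphism. It is surjective in each degree. Let $O$ be the strict henselization of $Y$ at a geometric point of $Y_0$. The stalk of the kernel at this point is
\[
[1+n\pi O\xrightarrow{\ n\ }1+n^2\pi O].
\]
By flatness, $n\pi$ and $n^2\pi$ are nonzerodivisors in $O$, so \eqref{eq:binomial} identifies this differential, as a map of sets, with $\psi:O\to O$. For $z\in O$, the polynomial $\psi(x)-z$ is congruent to $x-z$ modulo the maximal ideal, and so has exactly one root in $O$ by Hensel's lemma. Hence $\psi$ is bijective, which proves the claim.

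Combining the claim with \eqref{eq:pbc}, we get $\HH^q(Y,\mu_n)\cong\HH^q(Y_0,E)$, compatibly with the maps to $\HH^q(Y_0,\mu_n)$. By \eqref{eq:factor}, a class which extends to $Y_2$ comes from $\HH^q(Y_0,E)$.
\end{proof}

\section{Formal deformations and the formal Brauer group}\label{sec:formal}

By the theorem of Rudakov--Shafarevich, $\HH^0(X,T_X)=0$, or equivalently $\HH^0(X,\Omega^1_X)=0$. Consequently $X$ has a universal formal deformation over
\[
\Lambda=W[[t_1,\dots,t_{20}]]
\]
(see \cite[\S1]{Deligne}). Let $\cC$ be the category of Artinian local $\Lambda$-algebras with residue field $k$. For $B\in\cC$, let $X_B$ be the induced deformation of $X$ and put $U_B=1+\fm_B\OO_{X_B}$. We have an exact sequence
\begin{equation}\label{eq:units}
1\to U_B\to\bG_{m,X_B}\to\bG_{m,X}\to1.
\end{equation}
For any ideal $J\subset\fm_B$, a composition series of $J$ exhibits $1+J\OO_{X_B}$ as an iterated extension of copies of $\OO_X$. Therefore
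\begin{equation}\label{eq:vanishing}
\HH^1(X,1+J\OO_{X_B})=\HH^3(X,1+J\OO_{X_B})=0.
\end{equation}

The \textit{formal Brauer group} of the universal deformation is the functor $\fBr(B)=\HH^2(X,U_B)$ on $\cC$. It is prorepresented by a smooth one-dimensional formal group over $\Lambda$ \cite[II, Corollary 2.12]{AM}. (This is Schlessinger's criterion: the tangent space is $\HH^2(X,\OO_X)$, the vanishing of $\HH^1$ in \eqref{eq:vanishing} gives compatibility with fiber products along surjections, and the vanishing of $\HH^3$ gives smoothness.) Choose a coordinate $s$ vanishing at the identity. This identifies $\fBr(B)$ with the set $\fm_B$, functorially in $B$. Multiplication by an integer $m$ is then given by a power series
\[
[m](s)=ms+\dots\in\Lambda[[s]].
\]

\begin{proposition}\label{prop:equations}
There are elements $f,a\in\fm_\Lambda$ such that the following hold for every $B\in\cC$.
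\begin{enumerate}
\item The line bundle $L$ extends to $X_B$ if and only if $f=0$ in $B$. The extension is then unique up to isomorphism.
\item The class $\alpha$ extends to $X_B$ if and only if $[n](b)=a$ in $B$ for some $b\in\fm_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda_j=\Lambda/\fm_\Lambda^j$, so that $\varprojlim\fBr(\Lambda_j)=\fm_\Lambda$. Every $B\in\cC$ is an algebra over some $\Lambda_j$. From \eqref{eq:units} and \eqref{eq:vanishing} we get a functorial exact sequence
\[
0\to\Pic(X_B)\to\Pic(X)\to\fBr(B).
\]
The images of $L$ in the groups $\fBr(\Lambda_j)$ define an element $f$ satisfying (1).

Since $\HH^3(X,U_B)=0$, we have $\HH^3(X,U_B(n))=\fBr(B)/n\fBr(B)$. The exact sequence of complexes $1\to U_B(n)\to\bG_{m,X_B}(n)\to\bG_{m,X}(n)\to1$ therefore gives a functorial exact sequence
\[
\HH^2(X_B,\mu_n)\to\HH^2(X,\mu_n)\xrightarrow{o_B}\fBr(B)/n\fBr(B).
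\]
The maps $\fBr(\Lambda_{j+1})\to\fBr(\Lambda_j)$ are surjective, so the coset $o_{\Lambda_{j+1}}(\alpha)$ maps onto the coset $o_{\Lambda_j}(\alpha)$. We can thus choose compatible representatives of these cosets. They define an element $a\in\fm_\Lambda$ whose image in $\fBr(B)$ represents $o_B(\alpha)$ for every $B$. This proves (2).
\end{proof}

Let $\Lambda\to T$ be a local homomorphism to a complete noetherian local ring with the same residue field, and suppose that $f=0$ in $T$. By (1), the ample line bundle $L$ extends compatibly to all the $X_{T/\fm_T^j}$. Grothendieck's algebraization theorem \cite[Th\'eor\`eme 5.4.5]{EGA} then shows that this system comes from a projective K3 surface over $T$ with a line bundle. We denote this pair by $(X_T,L_T)$.

We also need the standard relation between $[p](s)$ and Frobenius.

\begin{lemma}\label{lem:Frobenius}
Let $B\in\cC$ be killed by $p$. If $[p](s)=0$ in $B[[s]]$, then the endomorphism $z\mapsto z^p$ of $\OO_{X_B}$ induces zero on $\HH^2(X_B,\OO_{X_B})$.
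\end{lemma}

\begin{proof}
Put $B'=B[\varepsilon]/(\varepsilon^{p+1})$. Since $(1+\varepsilon z+\cdots)^p=1+\varepsilon^pz^p$, the $p$th power map from $1+\varepsilon\OO_{X_{B'}}$ to $U_{B'}$ factors as
\[
1+\varepsilon\OO_{X_{B'}}\twoheadrightarrow\OO_{X_B}\xrightarrow{z\mapsto z^p}\OO_{X_B}\hookrightarrow U_{B'}.
\]
The first map has kernel $1+\varepsilon^2\OO_{X_{B'}}$ and the last has cokernel $U_{B'/(\varepsilon^p)}$. By \eqref{eq:vanishing}, the first is surjective on $\HH^2$ and the last is injective on $\HH^2$. The composite is zero on $\HH^2$, because $p$ kills $\fBr(B')$. So the middle map is zero on $\HH^2$.
\end{proof}

\section{De Rham cohomology of the universal deformation}\label{sec:deRham}

Put $S=\Lambda/p=k[[t_1,\dots,t_{20}]]$ and $\partial_i=\partial/\partial t_i$, and denote reduction modulo $p$ by a bar. Let $H$ be the second relative de Rham cohomology of the universal formal deformation over $S$, with its Gauss--Manin connection $\nabla$. We recall three standard consequences of $\HH^0(X,\Omega^1_X)=0$, valid for every $p$. See \cite[\S2]{Deligne} for the first two and \cite[1.2--1.4]{Ogus} for the third.
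\begin{enumerate}
\item[(a)] The module $H$ is free of rank 22, and the Hodge filtration $F^2\subset F^1\subset H$ has free graded pieces $\HH^0(\Omega^2)$, $\HH^1(\Omega^1)$, $\HH^2(\OO)$ of ranks $1,20,1$. All of these commute with base change. The cup product pairing is perfect and horizontal, and $F^1=(F^2)^\perp$.
\item[(b)] If $\omega$ generates $F^2$, then $\omega,\nabla_{\partial_1}\omega,\dots,\nabla_{\partial_{20}}\omega$ is a basis of $F^1$. This expresses the fact that the Kodaira--Spencer map is an isomorphism.
\item[(c)] The Chern class map $c_1:\Pic(X)/p\Pic(X)\to\HH^2_{\dR}(X/k)$ is injective.
\end{enumerate}

The next result does not involve $\alpha$. Its first assertion is due to Deligne \cite[1.6]{Deligne}. The second is a weak form of Ogus's theorem that the generic polarized deformation is ordinary \cite[\S2]{Ogus}, and the proof is a variant of his argument with horizontal classes.

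\begin{proposition}\label{prop:coprime}
Suppose that $L$ is not a $p$th power. Then $\bar f\neq0$, and for every prime factor $h$ of $\bar f$ in $S$, the image of $[p](s)$ in $(S/h)[[s]]$ is nonzero.
\end{proposition}

\begin{proof}
Let $h$ be a prime factor of $\bar f$ if $\bar f\neq0$, and let $h=0$ otherwise. Put $T=S/(h)$, and let $K$ be its fraction field. We have the pair $(X_T,L_T)$ of \S\ref{sec:formal}, and $\HH^2_{\dR}(X_T/T)=H_T\subset H_K$, where subscripts denote base change.

Let $\Theta\subset T^{20}$ be the module of tuples $(d_i)$ such that $\sum d_i\partial_ih=0$ in $T$. Its rank $r$ is at least 19, and is 20 if $h=0$. An element of $\Theta$ defines a derivation $D=\sum d_i\partial_i$ of $T$, and hence an operator $\nabla_D$ on $H_T$ and on $H_K$. Call a vector \textit{horizontal} if all these operators kill it. By the construction of the Gauss--Manin connection, a class in $H_T$ is horizontal if it comes from the de Rham cohomology of $X_T$ relative to $k$.

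Let $N\subset F^1_K$ be the span of $\omega$ and the vectors $\nabla_D\omega$, and let $V$ be the $K$-span of the horizontal vectors in $F^1_K$. By (b) we have $\dim N=r+1\geq20$, so $\dim N^\perp=21-r\leq2$. If $v\in F^1_K$ is horizontal, then
\[
(v,\omega)=0\qquad\text{and}\qquad(v,\nabla_D\omega)=D(v,\omega)=0.
\]
Thus $V\subset N^\perp$. We also have $\omega\in N^\perp$. However, $\omega\notin V$: the space $V$ is stable under the $\nabla_D$, so otherwise it would contain $N$, whose dimension is too large. It follows that
\[
\dim V\leq 20-r\leq1.
\]

Choose a finite affine open cover of $X_T$ trivializing $L_T$, with transition functions $\ell_{ij}$. The class $c=c_1(L_T)\in F^1_T$ is represented by the cocycle $(\dlog\ell_{ij})$. These forms are closed relative to $k$, so $c$ is horizontal. By (c), it is nonzero modulo $\fm_T$. Hence $V\neq0$ and $r=19$, which shows that $\bar f\neq0$. Moreover,
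\begin{equation}\label{eq:V}
V=Kc\qquad\text{and}\qquad c\notin F^2_K.
\end{equation}

Suppose now that $[p](s)=0$ in $T[[s]]$. Lemma \ref{lem:Frobenius}, applied to the rings $T/\fm_T^j$, shows that Frobenius kills $\HH^2(X_T,\OO_{X_T})$. Let $(x_{ijl})$ be a \v Cech cocycle representing a generator of this module. The functions $x_{ijl}^p$ form a cocycle and are closed relative to $k$, so they define a horizontal class $\eta\in H_T$. Its image in $\HH^2(X_T,\OO_{X_T})$ is zero, so $\eta\in V$.

The class $\eta$ is nonzero, even modulo $\fm_T$. Indeed, $z\mapsto z^p$ identifies $\OO_X$ with the cohomology sheaf $\mathcal H^0$ of $\Omega^\bullet_X$. In the conjugate spectral sequence, the kernel of $\HH^2(X,\mathcal H^0)\to\HH^2_{\dR}(X/k)$ is a quotient of $\HH^0(X,\mathcal H^1)$, and by the Cartier isomorphism this group is $\HH^0(X,\Omega^1_X)=0$.

By \eqref{eq:V}, we therefore have $c=\lambda\eta$ for some $\lambda\in K$. Writing out this equality in the \v Cech--de Rham complex over an algebraic closure of $K$, we obtain functions $u_{ij}$ and 1-forms $\theta_i$ with
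\[
d\theta_i=0\qquad\text{and}\qquad\dlog\ell_{ij}=du_{ij}+\theta_j-\theta_i.
\]
The Cartier operator $C$ on closed 1-forms is additive, kills exact forms, and fixes logarithmic forms. Applying it gives $\dlog\ell_{ij}=C\theta_j-C\theta_i$. So $c$ maps to zero in $\HH^1(\Omega^1)=F^1_K/F^2_K$, contradicting \eqref{eq:V}.
\end{proof}

\section{Lifts to characteristic 0}\label{sec:lifts}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L$ has positive self-intersection, it is a positive power of an ample line bundle which is not a $p$th power. It suffices to lift that line bundle, so we assume that $L$ is not a $p$th power. With $f$ and $a$ as in Proposition \ref{prop:equations}, put
\[
g=[n](s)-a\qquad\text{and}\qquad Q=\Lambda[[s]]/(f,g).
\]
The local ring $\Lambda[[s]]$ has dimension 22 and $f,g$ lie in its maximal ideal, so $\dim Q\geq20$.

We claim that $\dim Q/p\leq19$. By Proposition \ref{prop:coprime} we have $\bar f\neq0$, so the minimal primes over $\bar f$ in $S[[s]]$ are the height one ideals $hS[[s]]$, where $h$ is a prime factor of $\bar f$ in $S$. As $\dim S[[s]]=21$, it is enough to see that $\bar g$ lies in none of them. Write $n=p^em$ with $m$ prime to $p$. Over the domain $S/h$, the series $[m](s)=ms+\cdots$ is nonzero, and so is $[p](s)$, by Proposition \ref{prop:coprime}. A composite of nonzero power series without constant term over a domain is nonzero. Hence $[n](s)$ has a nonzero coefficient of positive degree modulo $h$. Since $a$ does not involve $s$, the same is true of $\bar g$. This proves the claim.

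Choose $y_1,\dots,y_{19}\in\fm_Q$ such that $Q/(p,y_1,\dots,y_{19})$ is Artinian. The complete local ring $Q'=Q/(y_1,\dots,y_{19})$ is then finite over $W$, and has dimension at least 1. Let $\mathfrak q$ be a nonmaximal prime of $Q'$. It does not contain $p$, because $Q'/p$ is Artinian. The normalization $R$ of $Q'/\mathfrak q$ is thus the integral closure of $W$ in a finite extension of its fraction field. It is a complete DVR of characteristic 0, finite over $W$, and its residue field is $k$ because $k$ is algebraically closed.

We now have a local $W$-algebra homomorphism $\Lambda[[s]]\to R$ killing $f$ and $g$. Since it kills $f$, we obtain a lift $(\widetilde X,\widetilde L)=(X_R,L_R)$ of $(X,L)$. Since it kills $g$, the image $b\in\fm_R$ of $s$ satisfies $[n](b)=a$ in $R$. Let $\pi$ be a uniformizer of $R$. By Proposition \ref{prop:equations}, the class $\alpha$ extends to $\widetilde X\otimes_RR/(n^2\pi)$. By Proposition \ref{prop:algebraization}, it extends to a class $\widetilde\alpha\in\HH^2(\widetilde X,\mu_n)$.
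\end{proof}

\end{document}
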